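# The Cost of Error Detection over Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coding with the erasure option over memoryless quantum channels. A random hash reduces the undetected error probability to $e^{-T}$ at a cost of about $T$ nats. We prove that no code does essentially better, for every finite-dimensional channel with a full-rank Choi matrix, for arbitrary entangled inputs, and with or without entanglement assistance. Specifically, every positive-rate code of blocklength $n$ with undetected error probability $e^{-T}$ can be enlarged by a factor $\exp(T-O(1+T^2/n))$, at an arbitrarily small fixed increase in total error. The proof does not require knowing the capacity. It shows that the decision feedback exponent is $C-R+O((C-R)^2)$ near capacity, even when $C$ is a regularized Holevo capacity. For classical-quantum channels it determines the optimal tradeoff between the rate and the two error probabilities in the moderate deviations and mixed regimes. The same laws hold for quantum messages under phase noise. They fail under non-signaling assistance, which makes error detection asymptotically free on the binary symmetric channel.

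## I. Introduction

### A. Background

A receiver that may declare an erasure can make wrong decisions much rarer than failures to decide. The basic question is how much rate this costs.

For discrete memoryless channels (DMCs), Forney [1] found the optimal decoder for a given codebook and derived random coding exponents. With vanishing erasure probability, his bound on the undetected error exponent leaves capacity with slope $-1$. Somekh-Baruch and Merhav [2] obtained the exact exponents of the random ensemble. Tan and Moulin [3] treated the case in which both errors are constant. Hayashi and Tan [4] studied the range in between. At message size $nC-an^{1-t}$ nats, they achieved undetected error probability $\exp(-bn^{1-t})$, with the total error of an ordinary code whose backoff is $(a-b)n^{1-t}$. They showed that this tradeoff is tight for the uniform random ensemble on additive DMCs, and asked about other channels.

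Ensemble tightness does not exclude better codes. Viterbi [5] obtained converses for wideband Gaussian and very noisy channels. For a fixed DMC, the converses inherited from coding with feedback [6], [7] have the steeper slope of Burnashev's exponent. Recent finite-blocklength work [8], [9] gives achievability bounds.

Less is known for quantum channels. Unambiguous decoding attains the capacity of pure-state channels [10]. Assisted capacities are known when the erasure probability may approach one [11]. We know of no matching converse for noisy quantum channels at a prescribed erasure probability. One obstacle is that the Holevo information is not additive [12], so a general channel has no known optimal output state against which to test a code.

### B. Main Contributions

First, we reduce decoding with erasures to ordinary decoding. On a full-rank channel, a code with undetected error probability $e^{-T}$ has room for about $e^T$ permuted copies of itself (Theorem 2). Error detection therefore costs $T$ nats, whatever the optimal size of an ordinary code may be.

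Second, we evaluate the consequences. We find the slope at capacity of the decision feedback exponent, both unassisted and entanglement-assisted (Theorem 3). We also find the optimal tradeoff, over all codes, in the two regimes of [4] for classical-quantum channels (Theorem 4). DMCs with positive transition probabilities are the commuting special case.

Third, we prove the same laws for quantum error correction with an abort option under phase noise (Theorem 5). We also show that they fail for non-signaling codes (Proposition 6). Hence no bound that is valid for such codes, the meta-converse included, can prove them.

Several ingredients have earlier sources. Ahlswede and Dueck [13] built good codes from permuted copies. Representing nearby channels as classical mixtures of fixed channels is a method from quantum metrology [14]. Our bound on symmetrized states is of the type in [15], and our decoder is analyzed with Cheng's inequality [16]. Beigi and Tomamichel [17] also turn a hypothetical code into one above capacity, in order to prove strong converses.

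### C. Paper Organization

Section II describes the setting. Section III states the results, and Section IV proves them. Section V lists open questions. The appendices contain three operator inequalities.

## II. Notation and Problem Setting

### A. Notation

Hilbert spaces are finite-dimensional, and logarithms are natural. We write $\mathbb 1$ for the identity operator, $X_+$ for the positive part of $X$, and $\|\cdot\|_p$ for the Schatten norms. A map acts as the identity on systems that are not mentioned. The standard Gaussian distribution function is $\Phi$, and the binary entropy function is $h$.

### B. Full-Rank Channels

A channel $\mathcal N$ from $A$ to $B$ has *full rank* if its Choi matrix $\sum_{i,j}|i\rangle\langle j|\otimes\mathcal N(|i\rangle\langle j|)$ is positive definite. These channels form an open dense set of full measure. Mixing any channel with a positive amount of completely depolarizing noise produces one.

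A classical-quantum channel measures its input in a fixed basis and prepares a state $\omega_x$. It has full rank exactly when every $\omega_x$ is positive definite. This includes the additive DMCs of [4].

### C. Coding with the Erasure Option

An $(n,M)$ *code* consists of:

- states $\psi_1,\dots,\psi_M$ on $A^nS$, all with the same marginal on $S$;
- operators $E_1,\dots,E_M\ge0$ on $B^nS$ with $\sum_mE_m\le\mathbb 1$.

The remaining measurement outcome is the erasure. The system $S$ belongs to the receiver. It is trivial for *unassisted* codes and arbitrary for *entanglement-assisted* codes. Statements apply to either class unless we say otherwise.

### D. Total and Undetected Error Probabilities

With $\rho_m=\mathcal N^{\otimes n}(\psi_m)$, define
$$
P_{\rm t}=1-\frac1M\sum_m\operatorname{tr}E_m\rho_m,\qquad 
P_{\rm u}=\frac1M\sum_{m\ne m'}\operatorname{tr}E_m\rho_{m'}. \tag{1}
$$
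For $\epsilon<1$, let $M^*(n,\epsilon,\delta)$ be the largest $M$ with $P_{\rm t}\le\epsilon$ and $P_{\rm u}\le\delta$. Then $M^*(n,\epsilon):=M^*(n,\epsilon,1)$ is the usual optimal code size.

Let $C$ be the capacity of the class of codes considered. It is the regularized Holevo information [18] or the entanglement-assisted capacity [19], respectively.

The *decision feedback exponent* $E_{\rm f}(R)$ is the supremum of all $\tau\ge0$ for which some sequence of codes satisfies
$$
\liminf_n\tfrac1n\log M_n\ge R,\qquad P_{\rm t}\to0,\qquad P_{\rm u}\le e^{-n\tau}\ \text{ for all large } n.
$$

## III. Main Results

### A. Direct Result

The following is the usual outer hash argument; compare [8].

**Proposition 1 (Hashing).** *For any channel, any $T\ge0$ and $u>0$, and any $0\le\epsilon<1-e^{-u}$,*
$$
\log M^*(n,\epsilon+e^{-u},e^{-T})\ge\log M^*(n,\epsilon)-T-u-\log2 .
$$

The proof is in Section IV-A.

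### B. Converse for Arbitrary Codes

**Theorem 2 (Code Enlargement).** *Let $\mathcal N$ have full rank and let $r>0$. There is a constant $K=K(\mathcal N,r)$ with the following property. Suppose that an $(n,M)$ code satisfies $\log M\ge rn$, $P_{\rm t}\le\epsilon$ and $P_{\rm u}\le e^{-T}$, where $T\ge0$. Then for every $u\ge1$ there is an $(n,M')$ code with $P_{\rm t}\le\epsilon+e^{-u}$ and*
$$
\log M'\ge\log M+T-K\Big(u+\frac{T^2}{n}\Big). \tag{2}
$$
*Each of its input states is obtained from an original input state by permuting the $n$ channel inputs.*

The proof is in Section IV-C. Combining the two results, we obtain
$$
\log M^*(n,\epsilon-e^{-u})-u-\log2\ \le\ \log M^*(n,\epsilon,e^{-T})+T\ \le\ \log M^*(n,\epsilon+e^{-u})+K\Big(u+\frac{T^2}n\Big) \tag{3}
$$
for $u\ge1$ and $e^{-u}\le\epsilon<1-e^{-u}$. The upper bound requires $\log M^*(n,\epsilon,e^{-T})\ge rn$. For fixed $u$ and $T=O(\sqrt n)$, both remainders are bounded.

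Only permutations are used, so (3) survives any permutation-invariant restriction on the input states. Examples are cost constraints, separable inputs, and a prescribed shared entangled state. Some hypothesis on the channel is necessary: the erasure channel and pure-state channels [10] attain capacity with $P_{\rm u}=0$.

### C. Asymptotic Regimes

**Theorem 3 (Exponential Regime).** *Let $\mathcal N$ have full rank and $C>0$. There is a constant $K'$ such that, for all $R<C$ sufficiently close to $C$,*
$$
C-R\le E_{\rm f}(R)\le C-R+K'(C-R)^2. \tag{4}
$$

For the binary symmetric channel, Forney [1] achieves $C-R$ plus the sphere-packing exponent, which is of order $(C-R)^2$. The order of the remainder in (4), and of the term $T^2/n$ in (2), is therefore the best possible in general.

For a classical-quantum channel, let $V_{\min}$ and $V_{\max}$ be its minimal and maximal dispersions [20]. Put $V_\epsilon=V_{\min}$ for $\epsilon\le1/2$ and $V_\epsilon=V_{\max}$ otherwise.

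**Theorem 4 (Mixed and Moderate Deviations Regimes).** *Consider unassisted codes for a full-rank classical-quantum channel with $C>0$. For $\epsilon\in(0,1)$ and $b>0$,*
$$
\log M^*\big(n,\epsilon,e^{-b\sqrt n}\big)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)-b\sqrt n+o(\sqrt n). \tag{5}
$$
*For $t\in(0,1/2)$ and $b,c>0$,*
$$
\log M^*\big(n,e^{-cn^{1-2t}},e^{-bn^{1-t}}\big)=nC-\big(b+\sqrt{2cV_{\min}}\big)n^{1-t}+o(n^{1-t}). \tag{6}
$$

Both theorems are proved in Section IV-D. In the notation of [4], equation (6) reads $c=(a-b)^2/(2V_{\min})$, and equation (5) reads $\epsilon=\Phi((b-a)/\sqrt{V_\epsilon})$. Thus the tradeoff found there is optimal over all codes, with one adjustment. When $V_{\min}<V_{\max}$, the switch between the two dispersions should occur at $a=b$ rather than at $a=0$.

### D. Quantum Messages

The quantum counterpart of an additive DMC is phase noise. Let $d$ be prime, and let $P$ be a strictly positive, non-uniform distribution on $\mathbb Z_d$. Put $Z|x\rangle=e^{2\pi ix/d}|x\rangle$ and
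$$
\mathcal Z(X)=\sum_zP(z)\,Z^zXZ^{-z}.
$$

A *quantum code with abort* consists of an encoding channel $\mathcal E$ from $\mathbb C^M$ to $n$ qudits and a completely positive, trace-nonincreasing decoder $\mathcal D$ back to $\mathbb C^M$. Let $\Omega$ be maximally entangled between $\mathbb C^M$ and a reference $S$ of the same dimension. Define
$$
\omega=\mathcal D\circ\mathcal Z^{\otimes n}\circ\mathcal E(\Omega),\qquad P_{\rm t}=1-\operatorname{tr}\Omega\omega,\qquad P_{\rm u}=\operatorname{tr}(\mathbb 1-\Omega)\omega .
$$
The infidelity conditioned on acceptance is $P_{\rm u}/\operatorname{tr}\omega$. Define $M^*$ and $E_{\rm f}$ as before.

**Theorem 5 (Phase Noise).** *For quantum codes with abort on $\mathcal Z$, statements (4), (5) and (6) hold with $C=\log d-H(P)$ and $V_{\min}=V_{\max}=\operatorname{Var}_P[\log P]$. The lower bounds are attained by stabilizer codes.*

The proof is in Section IV-E. For $d=2$, each halving of the undetected infidelity costs one logical qubit to leading order, for any encoder and decoder.

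### E. Non-Signaling Codes

For a classical channel, a *non-signaling code* [21] is a conditional law of $(\mathbf x,\hat m)$ given $(m,\mathbf y)$. The law of $\mathbf x$ must not depend on $\mathbf y$, and the law of $\hat m$ must not depend on $m$. We allow $\hat m$ to be an erasure.

**Proposition 6 (Separation).** *Consider the binary symmetric channel with crossover probability $q\in(0,1/2)$ and dispersion $V$. Entanglement-assisted codes obey (5). In contrast, for every $\epsilon\in(0,1)$ there are non-signaling codes with*
$$
\log M=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n),\qquad P_{\rm t}\le\epsilon,\qquad P_{\rm u}\le(4q(1-q))^{n/2}.
$$

The proof is in Section IV-F.

### F. The Enlargement Lemma

All the converses follow from one lemma. Let a finite group $G$ have a unitary representation $U_g$ on the output of a channel $\mathcal B$. Write
$$
\mathcal U_g(X)=U_gXU_g^\dagger,\qquad \mathcal T=\frac1{|G|}\sum_{g\in G}\mathcal U_g,\qquad \mathcal U_{\mathbf g}=\bigotimes_{i=1}^N\mathcal U_{g_i}\quad(\mathbf g\in G^N).
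$$
For $D\subseteq\{1,\dots,N\}$, let $\mathcal T_D$ apply the twirl $\mathcal T$ at the positions in $D$.

**Lemma 7 (Enlargement by a Group).** *Suppose that $\mathcal B-p\,\mathcal T\circ\mathcal B$ is completely positive for some $p\in(0,1)$, and let $\kappa>0$. There is a constant $K$, depending only on $|G|$, $p$ and $\kappa$, with the following property.*

*Let $\rho_m=\mathcal B^{\otimes N}(\psi_m)$, where $\psi_1,\dots,\psi_M$ are arbitrary states of the $N$ inputs and a side system. Let the decoder $\{E_m\}$ satisfy $P_{\rm t}\le\epsilon$ and $P_{\rm u}\le e^{-T}$ with $T\ge0$, and suppose that*
$$
\frac1M\sum_m\operatorname{tr}E_m\mathcal T^{\otimes N}(\rho_m)\le e^{-\kappa N}. \tag{7}
$$
*Then for every $u\ge1$ there are an integer $L\ge1$ with $\log L\ge T-K(u+T^2/N)$, elements $\mathbf g_1,\dots,\mathbf g_L\in G^N$, and operators $\Lambda_{m,j}\ge0$ with $\sum_{m,j}\Lambda_{m,j}\le\mathbb 1$, such that*
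$$
\frac1{ML}\sum_{m,j}\operatorname{tr}\Lambda_{m,j}\,\mathcal U_{\mathbf g_j}(\rho_m)\ge1-\epsilon-e^{-u}. \tag{8}
$$

The proof, in Section IV-B, takes $\mathbf g_j$ to be nontrivial at a random fraction $\eta$ of the positions, with $\eta$ of order $T/N$. It rests on a difference of orders. Two fixed perturbations of one codeword can be distinguished with an exponent of order $\eta N$. Yet the average perturbation changes the channel by an exponent of order only $\eta^2N$. So each new copy adds about $e^{-T}$ to the probability of confusing different messages.

## IV. Proofs of the Main Results

### A. Proof of Proposition 1

Take a code of size $M\ge2$ with $P_{\rm t}\le\epsilon$; the case $M=1$ is trivial. Keep a uniformly random subset of $M'=\lceil Me^{-T-u}/2\rceil$ messages, and treat all other decisions as erasures.

The expected total error is at most $\epsilon$. The expected undetected error is at most $(M'-1)/(M-1)<e^{-T-u}$. By Markov's inequality, the total error exceeds $\epsilon+e^{-u}$ with probability at most $\epsilon/(\epsilon+e^{-u})\le1-e^{-u}$. The undetected error exceeds $e^{-T}$ with probability less than $e^{-u}$. Some subset therefore satisfies both requirements. ∎

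### B. Proof of Lemma 7

*Step 1 (Parameters).* Fix $\gamma\in(0,1/2]$ such that
$$
h(\gamma)+\gamma\log\big(2\sqrt{|G|}\big)\le\kappa/4 .
$$
Since $h(\gamma)\ge\gamma$, this gives $\gamma\le\kappa/4$. Set
$$
v=u+2,\qquad \eta=\frac{3(T+v)}{\gamma N},\qquad s=\sqrt{Nv/2},\qquad \Delta=\frac{2\eta(s+4\eta N)}p .
$$

If $\eta>1$, then either $T\le v\le3u$ or $T\le6T^2/(\gamma N)$. In both cases the original code, with $L=1$, satisfies the lemma for a suitable $K$.

Assume from now on that $\eta\le1$. Then $v\le N$, and
$$
p\Delta\le\frac v2+9\eta^2N\le\frac v2+\frac{162}{\gamma^2}\Big(\frac{T^2}N+v\Big).
$$
Thus $v+\Delta+\log2\le K(u+T^2/N)$ for a suitable $K$. If $T-v-\Delta<0$, we again use the original code. Otherwise we take $L=\lfloor e^{T-v-\Delta}\rfloor$, which is as large as required.

*Step 2 (Random perturbations).* Independently for $j=1,\dots,L$, form a set $D_j$ by including each position independently with probability $\eta$. Let the components of $\mathbf g_j$ be independent and uniform on $G$ at positions in $D_j$, and equal to the identity elsewhere.

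Let $\chi_j$ be the indicator of the event $|D_j|\le2\eta N$. The Chernoff bound gives
$$
\Pr(\chi_j=0)\le e^{-\eta N/3}\le e^{-v}. \tag{9}
$$

Put $\mathcal V_{jj'}=\mathcal U_{\mathbf g_j}^{-1}\circ\mathcal U_{\mathbf g_{j'}}$ and $\theta=1-(1-\eta)^2$, so that $\eta\le\theta\le2\eta$. For $j\ne j'$,
$$
\mathbb E[\mathcal V_{jj'}\mid D_j,D_{j'}]=\mathcal T_{D_j\cup D_{j'}},\qquad 
\mathbb E\,\mathcal V_{jj'}=\mathcal M_\theta:=\big((1-\theta)\,\mathrm{id}+\theta\mathcal T\big)^{\otimes N}. \tag{10}
$$

*Step 3 (Different messages).* Define the channels
$$
\mathcal S=\mathcal T\circ\mathcal B,\qquad \mathcal R=\frac{\mathcal B-p\mathcal S}{1-p}.
$$
Since $\mathcal T\circ\mathcal T=\mathcal T$, we have $\mathcal T\circ\mathcal R=\mathcal T\circ\mathcal S=\mathcal S$.

For a set $J$ of positions, let $\mathcal B_J$ apply $\mathcal S$ on $J$ and $\mathcal R$ elsewhere. Let $\mu_p(J)=p^{|J|}(1-p)^{N-|J|}$. Then
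$$
\mathcal B^{\otimes N}=\sum_J\mu_p(J)\,\mathcal B_J,\qquad \mathcal T_D\circ\mathcal B_J=\mathcal B_{J\cup D}.
$$
Truncate this mixture by setting
$$
\tilde\rho_m=\sum_{|J|\le pN+s}\mu_p(J)\,\mathcal B_J(\psi_m).
$$
By Hoeffding's inequality,
$$
0\le\tilde\rho_m\le\rho_m,\qquad \operatorname{tr}(\rho_m-\tilde\rho_m)\le e^{-2s^2/N}=e^{-v}. \tag{11}
$$

We claim that, for all $m$, $j$ and $j'$,
$$
\mathbb E\big[\chi_j\chi_{j'}\,\mathcal V_{jj'}(\tilde\rho_m)\big]\le e^{\Delta}\rho_m. \tag{12}
$$
For $j=j'$ this follows from (11). For $j\ne j'$, draw $J\sim\mu_p$ independently and put $J'=J\cup D_j\cup D_{j'}$. The law of $J'$ is $\mu_{p'}$, where $p'=p+\theta(1-p)$. By (10), the left side of (12) equals
$$
\mathbb E\big[\chi_j\chi_{j'}\,\mathbf 1\{|J|\le pN+s\}\,\mathcal B_{J'}(\psi_m)\big]
\ \le\sum_{|J'|\le pN+s+4\eta N}\mu_{p'}(J')\,\mathcal B_{J'}(\psi_m).
$$
For every set in the last sum,
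$$
\frac{\mu_{p'}(J')}{\mu_p(J')}
=\Big(1+\frac{\theta(1-p)}p\Big)^{|J'|}(1-\theta)^{N-|J'|}
\le\exp\Big(\frac{\theta(|J'|-pN)}p\Big)\le e^\Delta .
$$
This proves (12). Consequently, for each $j$,
$$
\frac1M\sum_{m\ne m'}\sum_{j'}\mathbb E\big[\chi_j\chi_{j'}\operatorname{tr}E_m\mathcal V_{jj'}(\tilde\rho_{m'})\big]\le Le^{\Delta}P_{\rm u}\le e^{-v}. \tag{13}
$$

*Step 4 (Different copies of one message).* Define
$$
\zeta_{m,j}=\sum_{j'\ne j}\Big(\operatorname{tr}\big[\sqrt{E_m\rho_mE_m}\;\mathcal V_{jj'}(\sqrt{\rho_m})\big]\Big)^{1/2}.
$$
Apply Lemma 10 of Appendix B, average over $m$, and use Jensen's inequality together with (7). This gives
$$
\frac1M\sum_m\operatorname{tr}\big[\sqrt{E_m\rho_mE_m}\;\mathcal M_\theta(\sqrt{\rho_m})\big]\le e^{-\theta\gamma N}+e^{-\kappa N/4}\le2e^{-\eta\gamma N}.
$$
Using (10), Jensen's inequality again, and $L\le e^T$, we obtain
$$
\frac1M\sum_m\mathbb E\,\zeta_{m,j}\le L\sqrt2\,e^{-3(T+v)/2}\le\sqrt2\,e^{-v}. \tag{14}
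$$

For each realization of the perturbations, Lemma 9 of Appendix A provides an operator $0\le Q_{m,j}\le E_m$ such that
$$
\operatorname{tr}Q_{m,j}\rho_m-\sum_{j'\ne j}\operatorname{tr}Q_{m,j}\mathcal V_{jj'}(\rho_m)\ge\operatorname{tr}E_m\rho_m-\zeta_{m,j}. \tag{15}
$$
Because $Q_{m,j}\le E_m$, this refined test also inherits the bound (13).

*Step 5 (The decoder).* Put
$$
\sigma_{m,j}=\chi_j\,\mathcal U_{\mathbf g_j}(\tilde\rho_m),\qquad \Sigma=\sum_{m,j}\sigma_{m,j},\qquad \Lambda_{m,j}=\Sigma^{-1/2}\sigma_{m,j}\Sigma^{-1/2},
$$
with the inverse taken on the support. Lemma 8 of Appendix A, applied with the test $\chi_j\,\mathcal U_{\mathbf g_j}(Q_{m,j})$, gives
$$
\operatorname{tr}\Lambda_{m,j}\,\mathcal U_{\mathbf g_j}(\rho_m)\ge\operatorname{tr}\Lambda_{m,j}\sigma_{m,j}
\ge\chi_j\Big[\operatorname{tr}Q_{m,j}\tilde\rho_m-\sum_{(m',j')\ne(m,j)}\chi_{j'}\operatorname{tr}Q_{m,j}\mathcal V_{jj'}(\tilde\rho_{m'})\Big].
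$$
For the first term and the terms with $m'=m$, use (11) and (15). For the terms with $m'\ne m$, use $Q_{m,j}\le E_m$. The right side is then at least
$$
\operatorname{tr}E_m\rho_m-(1-\chi_j)-e^{-v}-\zeta_{m,j}-\sum_{m'\ne m}\sum_{j'}\chi_j\chi_{j'}\operatorname{tr}E_m\mathcal V_{jj'}(\tilde\rho_{m'}).
$$
Average over $m$, $j$ and the perturbations. By (9), (13) and (14), the expected success probability is at least
$$
1-\epsilon-(3+\sqrt2)e^{-v}\ge1-\epsilon-e^{-u}.
$$
Some realization therefore satisfies (8). ∎

### C. Proof of Theorem 2

Let $d_A$ and $d_B$ be the input and output dimensions. Let $\lambda>0$ be the least eigenvalue of the Choi matrix of $\mathcal N$. Fix an integer $\ell$ such that
$$
2d_B^2\log(\ell+1)\le r\ell/4,
$$
and then fix $n_1\ge\ell$ such that $d_B^{4\ell}\le e^{rn_1/4}$.

For $n<n_1$ we have $u+T^2/n\ge2T/\sqrt{n_1}$. The original code then satisfies (2) once $K\ge\sqrt{n_1}/2$. So assume $n\ge n_1$.

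Group the channel uses into $N=\lfloor n/\ell\rfloor$ blocks of length $\ell$. We apply Lemma 7 with $\mathcal B=\mathcal N^{\otimes\ell}$ and with $G$ the symmetric group that permutes the outputs within a block. The leftover outputs, of which there are fewer than $\ell$, join $S$ as the side system of the lemma. Two hypotheses must be checked.

*Complete positivity.* The Choi matrix of $\mathcal B$ is at least $\lambda^\ell\mathbb 1$. The Choi matrix of $\mathcal T\circ\mathcal B$ has trace $d_A^\ell$, so it is at most $d_A^\ell\mathbb 1$. We may therefore take $p=\frac12(\lambda/d_A)^\ell$.

*Condition (7).* The permutation-invariant operators on one block form a space of dimension
$$
\binom{\ell+d_B^2-1}{\ell}\le(\ell+1)^{d_B^2}.
$$
Let $Y_1,\dots,Y_\Gamma$ be a Hilbert–Schmidt orthonormal basis of the $G^N$-invariant operators on $B^n$. By the choice of $\ell$ and $n_1$,
$$
\Gamma^2\le(\ell+1)^{2Nd_B^2}\,d_B^{4\ell}\le e^{rn/2}.
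$$

The state $\xi_m=\mathcal T^{\otimes N}(\rho_m)$ is invariant, and hence so is its square root. Write $\sqrt{\xi_m}=\sum_\alpha Y_\alpha\otimes W_{m\alpha}$, with $W_{m\alpha}$ acting on $S$. Taking the partial trace of $\sqrt{\xi_m}\sqrt{\xi_m}^{\,\dagger}$ shows that
$$
\sum_\alpha W_{m\alpha}W_{m\alpha}^\dagger=\psi_S,
$$
where $\psi_S$ is the common marginal on $S$. The operator Cauchy–Schwarz inequality now gives
$$
\xi_m\le\Gamma\sum_\alpha Y_\alpha Y_\alpha^\dagger\otimes W_{m\alpha}W_{m\alpha}^\dagger\le\Gamma\Big(\sum_\alpha Y_\alpha Y_\alpha^\dagger\Big)\otimes\psi_S .
$$
The last operator does not depend on $m$ and has trace $\Gamma^2$. Since $\sum_mE_m\le\mathbb 1$, the left side of (7) is at most $\Gamma^2/M\le e^{-rn/2}$. Thus (7) holds with $\kappa=r/2$.

Finally, permutations commute with $\mathcal N^{\otimes n}$ and leave the marginal on $S$ unchanged. The states in (8) are therefore the outputs of a code with $ML$ permuted input states. Since $N\ge n/(2\ell)$, the bound on $L$ gives (2). ∎

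### D. Proofs of Theorems 3 and 4

*Theorem 3.* For the lower bound, take ordinary codes with vanishing error and rate tending to $C$. Apply Proposition 1 with $u=\sqrt n$ and $T=n\tau$, where $\tau<C-R$.

For the upper bound, let $R>C/2$ and put $x=C-R$. Let $K$ be the constant of Theorem 2 for $r=C/2$. For any $0\le\tau<E_{\rm f}(R)$, apply that theorem with $T=n\tau$ and $u=\sqrt n$. It produces codes with vanishing error and asymptotic rate at least $R+\tau-K\tau^2$. Therefore
$$
\tau-K\tau^2\le x\qquad\text{for all }\ 0\le\tau<E_{\rm f}(R).
$$
If $x<1/(4K)$, this inequality fails between the two roots of $\tau-K\tau^2=x$. Hence $E_{\rm f}(R)$ is at most the smaller root $\tau_0$. Since $\tau_0\le2x$, we obtain $\tau_0=x+K\tau_0^2\le x+4Kx^2$. ∎

*Theorem 4.* We use two known expansions for ordinary codes on classical-quantum channels. For fixed $\epsilon\in(0,1)$, Tomamichel and Tan [20] proved
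$$
\log M^*(n,\epsilon)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt n). \tag{16}
$$
For $x_n\downarrow0$ with $\sqrt n\,x_n\to\infty$, Chubb, Tan and Tomamichel [22] proved
$$
\log M^*\big(n,e^{-nx_n^2}\big)=nC-\sqrt{2V_{\min}}\,nx_n+o(nx_n). \tag{17}
$$
Our definition also allows randomized encoders. This does not change $M^*(n,\epsilon)$, because the success probability is linear in each input state.

In both regimes, the lower bound in (3) shows that the rate hypothesis holds with $r=C/2$ for large $n$.

For (5), apply (3) with $T=b\sqrt n$ and a fixed large $u$, and insert (16). Let $n\to\infty$ and then $u\to\infty$, using the continuity of $\epsilon\mapsto\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$.

For (6), take $\epsilon=e^{-cn^{1-2t}}$, $e^{-u}=\epsilon/2$ and $T=bn^{1-t}$. Both remainders in (3) are $O(n^{1-2t})=o(n^{1-t})$. Moreover, $\epsilon\pm e^{-u}=\exp(-(c+o(1))n^{1-2t})$. The claim follows from (17) and the monotonicity of $M^*$ in $\epsilon$. ∎

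### E. Proof of Theorem 5

Let $\beta_n(\epsilon)$ be the least average, under the uniform distribution, of a function $f:\mathbb Z_d^n\to[0,1]$ with $\mathbb E_{P^n}f\ge1-\epsilon$. The quantity $-\log\beta_n(\epsilon)$ obeys the expansions (16) and (17) with the stated values of $C$ and $V$ [22], [23]. It therefore suffices to prove the analogue of (3) with $1/\beta_n$ in place of the ordinary code size. The arguments of Section IV-D then apply.

*Converse.* Consider a quantum code with $\log M\ge rn$, $P_{\rm t}\le\epsilon$ and $P_{\rm u}\le e^{-T}$. Let $V_1,\dots,V_{M^2}$ be the Weyl unitaries on the reference $S$, and put
$$
\psi_m=V_m\,\mathcal E(\Omega)\,V_m^\dagger,\qquad E_m=\mathcal D^*\big(V_m\Omega V_m^\dagger\big).
$$
The projectors $V_m\Omega V_m^\dagger$ sum to the identity. Hence $\sum_mE_m\le\mathbb 1$, and the two probabilities in (1) equal those of the quantum code.

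We apply Lemma 7 with $\mathcal B=\mathcal Z$, $N=n$, $G=\mathbb Z_d$ and $U_z=Z^z$. The complete positivity hypothesis holds with $p=\min_zP(z)$.

The twirl $\mathcal T$ is complete dephasing, so
$$
\mathcal T^{\otimes n}(\rho_m)=\mathcal T^{\otimes n}(\psi_m)=\sum_{\mathbf x}|\mathbf x\rangle\langle\mathbf x|\otimes\xi_{m,\mathbf x}.
$$
Here $\xi_{m,\mathbf x}\ge0$, and its trace $w_{\mathbf x}$ does not depend on $m$. Thus
$$
\mathcal T^{\otimes n}(\psi_m)\le\Xi:=\sum_{\mathbf x}w_{\mathbf x}|\mathbf x\rangle\langle\mathbf x|\otimes\mathbb 1_S,\qquad \operatorname{tr}\Xi=M. \tag{18}
$$
The left side of (7) is therefore at most $M/M^2\le e^{-rn}$.

With the objects supplied by Lemma 7, define
$$
f(\mathbf z)=\frac1{M^2L}\sum_{m,j}\operatorname{tr}\Lambda_{m,j}\,\mathcal U_{\mathbf g_j+\mathbf z}(\psi_m)\in[0,1].
$$
By (8), $\mathbb E_{P^n}f\ge1-\epsilon-e^{-u}$. By (18), the uniform average of $f$ is at most $\operatorname{tr}\Xi/(M^2L)=1/(ML)$. Hence
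$$
\log M+T\le-\log\beta_n(\epsilon+e^{-u})+K\Big(u+\frac{T^2}n\Big).
$$

*Direct part.* Let $\mathcal A\subseteq\mathbb Z_d^n$ be a smallest set with $P^n(\mathcal A)\ge1-\epsilon'$. The Neyman–Pearson lemma gives $|\mathcal A|=\lceil d^n\beta_n(\epsilon')\rceil$.

The vectors $|\hat{\mathbf v}\rangle=Z^{\mathbf v}|+\rangle^{\otimes n}$ form an orthonormal basis, where $|+\rangle$ is the uniform superposition. A phase error $\mathbf z$ shifts their labels by $\mathbf z$. Choose a uniformly random $k$-dimensional subspace $\mathcal L\subseteq\mathbb Z_d^n$, and encode into the span of $\{|\hat{\mathbf v}\rangle:\mathbf v\in\mathcal L\}$. This is a stabilizer code of dimension $d^k$.

The decoder measures the coset $\mathbf z+\mathcal L$. If the coset contains exactly one element of $\mathcal A$, the decoder undoes that shift. Otherwise it aborts.

The probability that $\mathbf z+\mathcal L$ meets $\mathcal A\setminus\{\mathbf z\}$, averaged over $\mathcal L$, is at most $|\mathcal A|d^{k-n}$. Take the largest $k$ for which this bound is at most $e^{-T}$. For some $\mathcal L$ we then have
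$$
P_{\rm u}\le e^{-T},\qquad P_{\rm t}\le\epsilon'+e^{-T},\qquad \log M\ge-\log\beta_n(\epsilon')-T-O(1).
$$
Here we used that $d^n\beta_n(\epsilon')$ is exponentially large in the regimes considered. For (5) and (6), take $\epsilon'=\epsilon-e^{-T}$, noting that $e^{-T}=o(\epsilon)$. For (4), let $\epsilon'$ tend to zero slowly. ∎

### F. Proof of Proposition 6

Entanglement-assisted codes are non-signaling, so they obey the meta-converse [21]. For this channel they therefore satisfy (16) [23]. The proof of (5) then applies to them without change.

For the second claim, let $w$ be the least integer with $\Pr(\mathrm{Bin}(n,q)>w)\le\epsilon$. For large $n$ we have $w<n/2$. Put
$$
\beta=\Pr\big(\mathrm{Bin}(n,\tfrac12)\le w\big),\qquad \alpha=\Pr\big(\mathrm{Bin}(n,\tfrac12)\ge n/2\big)\ge\tfrac12,\qquad M=\lfloor1/(2\beta)\rfloor .
$$
Then $\log M=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n)$.

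Draw $\mathbf x$ uniformly, and choose $\hat m$ according to the Hamming distance between $\mathbf x$ and $\mathbf y$:

- If the distance is at most $w$, output $m$.
- If it is at least $n/2$, output each $m'\ne m$ with probability $\beta/\alpha$. This is possible because $(M-1)\beta\le\alpha$.
- In all remaining cases, erase.

Given $(m,\mathbf y)$, every message is output with probability exactly $\beta$, so the code is non-signaling. Over the channel, $P_{\rm t}\le\epsilon$ and
$$
P_{\rm u}\le\Pr(\mathrm{Bin}(n,q)\ge n/2)\le(4q(1-q))^{n/2}.\qquad ∎
$$

## V. Conclusion and Future Work

On every full-rank quantum channel, a hash is asymptotically the cheapest way to detect errors in the regimes near capacity. The converse enlarges the given code, so it applies even when the capacity has no known single-letter formula. Three questions are not settled here.

1. *Quantum messages over general channels.* Theorem 5 uses perturbations that leave the dephased state unchanged. Permutations may instead reveal the index $j$ to the environment, so they need not enlarge a quantum code.
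2. *The quadratic term.* The constant $K$ from our proof is large, and we do not determine the coefficient of $(C-R)^2$ in (4).
3. *Channels without full rank.* The cost can be zero for such channels. We have no criterion that decides when this happens for a quantum channel.

## Appendix A: Two Bounds on Tests

The first bound is due to Cheng [16]. We include a short proof.

**Lemma 8.** *Let $X,Y\ge0$ and $\Sigma=X+Y$. For every $0\le Q\le\mathbb 1$,*
$$
\operatorname{tr}X\Sigma^{-1/2}X\Sigma^{-1/2}\ge\operatorname{tr}Q(X-Y).
$$

*Proof.* Work on the support of $\Sigma$. Put $H=X-Y$ and $c=\|\Sigma^{-1/4}H\Sigma^{-1/4}\|_2^2$. The left side equals $\frac14(\operatorname{tr}\Sigma+2\operatorname{tr}H+c)$. Hölder's inequality gives
$$
\|H\|_1\le\sqrt{c\operatorname{tr}\Sigma}\le\tfrac12(c+\operatorname{tr}\Sigma).
$$
The left side is therefore at least $\frac12(\operatorname{tr}H+\|H\|_1)=\operatorname{tr}H_+\ge\operatorname{tr}QH$. ∎

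**Lemma 9.** *Let $\rho,\sigma_1,\dots,\sigma_k$ be states and let $0\le E\le\mathbb 1$. There is an operator $0\le Q\le E$ such that*
$$
\operatorname{tr}Q\rho-\sum_i\operatorname{tr}Q\sigma_i\ge\operatorname{tr}E\rho-\sum_i\Big(\operatorname{tr}\sqrt{E\rho E}\sqrt{\sigma_i}\Big)^{1/2}.
$$

*Proof.* Put $X=\sqrt E\rho\sqrt E$, $Y_i=\sqrt E\sigma_i\sqrt E$ and $Y=\sum_iY_i$. Let $\Pi$ be the projector onto the support of $(X-Y)_+$, and take $Q=\sqrt E\,\Pi\sqrt E$. The left side is then $\operatorname{tr}(X-Y)_+$.

The Powers–Størmer inequality $\|X-Y\|_1\ge\|\sqrt X-\sqrt Y\|_2^2$ and the subadditivity of $\operatorname{tr}\sqrt{\,\cdot\,}$ give
$$
\operatorname{tr}X-\operatorname{tr}(X-Y)_+\le\operatorname{tr}\sqrt X\sqrt Y\le\operatorname{tr}\big(\sqrt X\,Y\sqrt X\big)^{1/2}\le\sum_i\big\|\sqrt X\sqrt{Y_i}\big\|_1 .
$$
Let $b=\sqrt{E\rho E}$. By polar decomposition,
$$
\|\sqrt X\sqrt{Y_i}\|_1=\|\sqrt\rho\,E\sqrt{\sigma_i}\|_1=\|b\sqrt{\sigma_i}\|_1 .
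$$
Since $\operatorname{tr}b^2\le1$, Hölder's inequality gives
$$
\|b\sqrt{\sigma_i}\|_1\le\|b^{1/2}\|_4\,\|b^{1/2}\sigma_i^{1/4}\|_2\,\|\sigma_i^{1/4}\|_4\le\big(\operatorname{tr}b\sqrt{\sigma_i}\big)^{1/2}.\qquad ∎
$$

## Appendix B: A Bound for the Sparse Twirl

**Lemma 10.** *Let $\mathcal T$ be as in Section III-F, and let $\mathcal M_\theta$ be as in (10), with $\theta\in[0,1]$. Let $\rho$ be a state of the $N$ outputs and a side system, and let $0\le E\le\mathbb 1$. For $0<\gamma\le1/2$,*
$$
\operatorname{tr}\big[\sqrt{E\rho E}\;\mathcal M_\theta(\sqrt\rho)\big]\le e^{-\theta\gamma N}+e^{N[h(\gamma)+\gamma\log(2\sqrt{|G|})]}\Big(\operatorname{tr}E\,\mathcal T^{\otimes N}(\rho)\Big)^{1/2}.
$$

*Proof.* Put $a=\sqrt\rho$ and $b=\sqrt{E\rho E}$. Both have Hilbert–Schmidt norm at most one.

The twirl $\mathcal T$ is an orthogonal projection for the Hilbert–Schmidt inner product. For $F\subseteq\{1,\dots,N\}$, let $\mathcal P_F$ act as $\mathrm{id}-\mathcal T$ at the positions in $F$ and as $\mathcal T$ elsewhere. These are mutually orthogonal projections, and
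$$
\mathcal M_\theta=\sum_F(1-\theta)^{|F|}\,\mathcal P_F .
$$
The part of this sum with $|F|>\gamma N$ has operator norm at most $e^{-\theta\gamma N}$. It contributes at most this amount.

Now let $|F|\le\gamma N$. The map $\mathcal P_F$ is a signed sum of $2^{|F|}$ maps $\mathcal T_D$ with $D^c\subseteq F$. For such a set $D$, put $z=\mathcal T_D(a)$. Kadison's inequality gives the first step in
$$
z^2\le\mathcal T_D(\rho)\le|G|^{|F|}\,\mathcal T^{\otimes N}(\rho).
$$
The second step holds because the identity is one of the $|G|^{|D^c|}$ equally weighted terms of $\mathcal T_{D^c}$.

By polar decomposition, $b=W\sqrt\rho\,E$ for some unitary $W$. Hence
$$
|\operatorname{tr}bz|\le\|Ez\|_2\le\big(\operatorname{tr}Ez^2\big)^{1/2}\le|G|^{|F|/2}\Big(\operatorname{tr}E\,\mathcal T^{\otimes N}(\rho)\Big)^{1/2}.
$$
It follows that
$$
|\operatorname{tr}b\,\mathcal P_F(a)|\le\big(2\sqrt{|G|}\big)^{\gamma N}\Big(\operatorname{tr}E\,\mathcal T^{\otimes N}(\rho)\Big)^{1/2}.
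$$
There are at most $e^{Nh(\gamma)}$ sets with $|F|\le\gamma N$. Summing over them completes the proof. ∎
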